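# Population imbalanced Fermi gases in one-dimensional optical lattices: asymptotically exact BEC limit and a 0–π transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the BEC limit of a population imbalanced Fermi gas in a one-dimensional optical lattice by a controlled expansion in $a/d$, the ratio of scattering length to lattice constant. Pairing fluctuation theory predicts that the pair hopping $t_B$ and the transition temperature $T_c$ approach constants in this limit, and that a small polarization $p$ can destroy the superfluid. We find instead that hopping assisted by excess atoms decays as $e^{-d/a}$, like ordinary pair hopping, and has the opposite sign. We obtain $t_B$ at arbitrary polarization and temperature, and its first interaction correction at $T=0$. At leading order it changes sign when the chemical potential of the excess atoms reaches the band center, and the order parameter then alternates from layer to layer. The gas is superfluid for every $p<1$, with $T_c\propto(1-p)/\ln(d/a)$, and the paired fraction of minority atoms tends to one.

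## I. INTRODUCTION

A one-dimensional optical lattice divides a Fermi gas into two-dimensional (2D) layers coupled by a hopping integral $t$. Mean-field studies of the imbalanced gas have addressed phase separation [1] and Fulde-Ferrell-Larkin-Ovchinnikov states, including states with pair momentum at the zone boundary [2].

The most complete account of the BCS–BEC crossover in this system is that of Wang *et al.* [3,4], based on the $G_0G$ pairing fluctuation theory. They pointed out that a pair can move between layers by exchanging its majority partner with an excess atom. They concluded that $t_B$ and $T_c$ then have constant BEC asymptotes, so that imbalance strongly enhances superfluidity. They also found that some minority atoms stay unpaired, and that a BEC superfluid exists only in a small region of $(t,d,p)$. They suggested a pair density wave where their solution ends, but left this open. The approach has since been extended to three-dimensional lattices [5]. It has no small parameter, so these conclusions need an independent test.

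The ingredients for such a test are known separately. A strongly bound polarized gas is a Bose–Fermi mixture [6]. In 2D its couplings vanish logarithmically [7,8], and the balanced gas has a Berezinskii-Kosterlitz-Thouless (BKT) transition of dimers [7]. Unpaired fermions can reverse a Josephson coupling [9,10], and they can favor zone-corner pairing in the polarized Hubbard model [11,12].

In this paper, we use these ideas to solve the BEC limit of the model of Ref. [3]. We find that:

(i) $t_B=(t/2)e^{-d/a}\,\Phi$, with an explicit function $\Phi$;

(ii) $\Phi$ changes sign, at $p\simeq 3t/(2E_Fk_Fd)$ when $T=0$, giving a staggered superfluid;

(iii) superfluidity survives for all $t$, $d$ and $p<1$;

(iv) $T_c$ decreases as $1/\ln(d/a)$ and is lowered by imbalance; and

(v) the pair fraction tends to one.

We also identify the term responsible for the constant asymptote of Ref. [3].

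## II. THEORETICAL FORMALISM

In this section, we derive the low energy Hamiltonian and solve it in the weak couplings that remain. The derivation is an asymptotic expansion, not a mathematically rigorous construction.

Like Ref. [3], we treat the gas of atoms and dimers. This is the equilibrium state provided that no larger cluster binds. Few-body calculations find no such cluster at equal masses [8,13], and in 2D this has been proved for equal populations [14]. For arbitrary unequal populations we assume it.

### A. Model and two-body problem

With $\hbar=k_B=1$, the Hamiltonian is

$$
H=\sum_{j}\int d^2r\Big\{\sum_\sigma\Big[-c^\dagger_{j\sigma}\frac{\nabla^2}{2m}c_{j\sigma}-t_\sigma\big(c^\dagger_{j+1,\sigma}c_{j\sigma}+\text{H.c.}\big)\Big]+\frac Ud\, n_{j\uparrow}n_{j\downarrow}\Big\}. \tag{1}
$$

The physical case is $t_\uparrow=t_\downarrow=t$. The label only records which species hops. We write $\theta=k_zd$ and denote the average over $\theta\in[-\pi,\pi]$, and over $\theta'$ when present, by $\langle\cdots\rangle_\theta$. The total density is $n=k_F^3/3\pi^2$, and $E_F=k_F^2/2m$. The areal densities of minority and excess atoms are $n_B=(1-p)nd/2$ and $n_F=pnd$.

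Let $\epsilon_b$ be the binding energy in an isolated layer, and write the energy of a dimer of momentum $\mathbf q$ as $q_\parallel^2/4m-W$. The lattice energies of its two atoms add up to a single cosine of amplitude $2\tau$, where $\tau=|t_\uparrow+t_\downarrow e^{iq_zd}|$. After the in-plane integration, the bound state condition is

$$
\ln\epsilon_b=\langle\ln(W-2\tau\cos\theta)\rangle_\theta=\ln\frac{W+\sqrt{W^2-4\tau^2}}{2}.
$$

For $\epsilon_b>2t$ the solution is $W=\epsilon_b+\tau^2/\epsilon_b$. The dimer band is therefore a pure cosine, with hopping integral

$$
t_0=t_\uparrow t_\downarrow/\epsilon_b . \tag{2}
$$

The regularization $m/4\pi a=1/U+\sum_{\mathbf k}1/2\epsilon_{\mathbf k}$ gives $d/a=\ln\epsilon_b-\langle\ln(4t-4t\cos\theta)\rangle_\theta$, or

$$
\epsilon_b=2t\,e^{d/a}. \tag{3}
$$

Both relations agree with the two-body limit of Ref. [3].

We take $d/a\to\infty$ at fixed $(t,d,n,p)$ and $T\lesssim E_0\equiv t+nd/m$. The large parameter is

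$$
L=\ln(\epsilon_b/E_0)=d/a+O(1).
$$

We omit powers of $\ln L$ from errors $O(L^{-k})$, and powers of $L$ from errors $O(E_0/\epsilon_b)$.

### B. Effective Hamiltonian with a population imbalance

Breaking a dimer costs $\epsilon_b$, so the low energy fields are dimers $b_j$ and excess atoms $\psi_j$. For layers of unit area,

$$
b^\dagger_{j\mathbf Q}=\sum_{\mathbf k}\phi(\mathbf k-\mathbf Q/2)\,c^\dagger_{j\mathbf k\uparrow}c^\dagger_{j,\mathbf Q-\mathbf k,\downarrow},\qquad 
\phi(\mathbf k)=\frac{\sqrt{4\pi\epsilon_b/m}}{\epsilon_b+k^2/m}. \tag{4}
$$

Consider a dimer in layer $j$ and an atom in layer $j+1$, in the state $b^\dagger_{j\mathbf Q}c^\dagger_{j+1,\mathbf k\uparrow}|0\rangle$. A minority hop from $j$ to $j+1$ produces

$$
+\,t_\downarrow\sum_{\mathbf k'}\phi(\mathbf k'-\mathbf Q/2)\,c^\dagger_{j+1,\mathbf Q-\mathbf k',\downarrow}\,c^\dagger_{j\mathbf k'\uparrow}\,c^\dagger_{j+1,\mathbf k\uparrow}|0\rangle .
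$$

The sign is positive because $c_{j\downarrow}$ has passed one majority operator. Moving the last operator to the front is an even permutation. The overlap with $b^\dagger_{j+1,\mathbf Q'}c^\dagger_{j\mathbf k'\uparrow}|0\rangle$, where $\mathbf Q'=\mathbf Q+\mathbf k-\mathbf k'$, is then

$$
t_\downarrow\,\phi(\mathbf k'-\mathbf Q/2)\,\phi(\mathbf k-\mathbf Q'/2)=J\,[1+O(E_0/\epsilon_b)],\qquad J=\frac{4\pi t_\downarrow}{m\epsilon_b}. \tag{5}
$$

This is the exchange process proposed in Ref. [3]. No Born approximation is involved: the atom and the dimer occupy different layers before and after the hop, so both states are exact eigenstates of the decoupled layers. The factor $1/m\epsilon_b$ is the area of a dimer. The neighboring layer always contains excess atoms, but only one within this area can become the new partner.

Power counting shows that no other process competes. The coefficients generated by eliminating broken pairs can be expanded in $t_\sigma$, and their only other energy scale is $\epsilon_b$. A term with $\ell$ hoppings, $2s$ fields and $2r$ gradients thus has a coefficient of order $t^\ell\epsilon_b^{1-\ell}(m\epsilon_b)^{1-s-r}$, up to logarithms. Its energy per particle is of order $E_0(E_0/\epsilon_b)^{\ell+s+r-2}$.

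Apart from the binding energy, the leading terms have $\ell+s+r=2$:

$$
H_0=\sum_j\int d^2r\Big[-b_j^\dagger\frac{\nabla^2}{4m}b_j-\psi_j^\dagger\frac{\nabla^2}{2m}\psi_j-t_\uparrow(\psi^\dagger_{j+1}\psi_j+\text{H.c.})+\frac{g_B}{2}b_j^{\dagger2}b_j^2+g\,b^\dagger_jb_j\psi^\dagger_j\psi_j\Big]. \tag{6}
$$

None of them moves a dimer between layers. At $\ell+s+r=3$, a dimer can move in two ways. Either both of its atoms hop, so that $(\ell,s)=(2,1)$, or only the minority atom hops, so that $(\ell,s)=(1,2)$. In the second case each layer keeps its majority number, which fixes the operator. Equations (2) and (5) supply the coefficients:

$$
H_\perp=\sum_j\int d^2r\,\Big[b^\dagger_{j+1}b_j\big(-t_0+J\,\psi^\dagger_j\psi_{j+1}\big)+\text{H.c.}\Big]. \tag{7}
$$

The other terms of this order conserve the dimer number in each layer, and correct $H_0$ only by $O(E_0/\epsilon_b)$.

The couplings in Eq. (6) stand for 2D scattering amplitudes. For reduced mass $m_r$ and collision energy $E$, these are $2\pi/\{m_r[\ln(\epsilon_*/E)+i\pi]\}$. For both dimer–dimer and atom–dimer collisions, $\epsilon_*/\epsilon_b$ is a number of order one [7,8]. With $m_r=m$ and $2m/3$, respectively,

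$$
g_B=\frac{2\pi}{mL},\qquad g=\frac{3\pi}{mL}, \tag{8}
$$

up to relative corrections $O(1/L)$. The BEC limit is therefore weakly coupled.

### C. Stability analysis

Let $\nu$ be the chemical potential of the excess atoms, measured from the center of their band after the uniform shift $gn_B$ is included. Their dispersion is $\xi_{\mathbf k\theta}=k^2/2m-\nu_\theta$, with $\nu_\theta=\nu+2t\cos\theta$.

The mixture is stable against a density modulation if $g_B>g^2\chi(\mathbf q)$, where $\chi$ is the static Lindhard function [15]. For the Fermi function $f$, we use

$$
\frac{f(\xi)-f(\xi')}{\xi'-\xi}=-\int_0^1d\lambda\,f'\big((1-\lambda)\xi+\lambda\xi'\big).
$$

Completing the square in the in-plane momentum gives

$$
\chi(\mathbf q)=\frac{m}{2\pi}\int_0^1d\lambda\,\Big\langle f\Big(\lambda(1-\lambda)\frac{q_\parallel^2}{2m}-(1-\lambda)\nu_\theta-\lambda\nu_{\theta+q_zd}\Big)\Big\rangle_\theta\le\frac m{2\pi}. \tag{9}
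$$

Hence

$$
g^2\chi(\mathbf q)/g_B\le 9/(4L). \tag{10}
$$

For large $L$ the uniform density is stable at every $\mathbf q$, whether the Fermi surface is open or closed.

### D. Pair hopping in the deep BEC regime

Averaging Eq. (7) over the atoms gives the pair dispersion $q_\parallel^2/4m+2t_B(1-\cos q_zd)$, with

$$
t_B=t_0-JG,\qquad G=\langle\psi_j^\dagger\psi_{j+1}\rangle .
$$

The first neglected term is the response of $G$ to the fluctuating potential $g\,\delta n_B$. It is at most of order $mgn_B$, and changes $t_B/t_0$ by $O(1/L)$.

For free atoms,

$$
n_F=\frac{mT}{2\pi}\big\langle\ln(1+e^{\nu_\theta/T})\big\rangle_\theta , \tag{11}
$$

$$
G=\frac{mT}{2\pi}\big\langle\cos\theta\,\ln(1+e^{\nu_\theta/T})\big\rangle_\theta=\frac{mt}{\pi}\big\langle\sin^2\theta\,f(-\nu_\theta)\big\rangle_\theta , \tag{12}
$$

where the last step is an integration by parts. Since $J/t_0=4\pi/mt$, we obtain

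$$
t_B=\frac t2e^{-d/a}\,[\Phi_0+O(1/L)],\qquad 
\Phi_0=1-4\big\langle\sin^2\theta\,f(-\nu_\theta)\big\rangle_\theta=-2\Big\langle\sin^2\theta\,\tanh\frac{\nu_\theta}{2T}\Big\rangle_\theta . \tag{13}
$$

The shift $\theta\to\theta+\pi$ shows that $\Phi_0$ is odd in $\nu$. It decreases from $1$ to $-1$ and vanishes only at $\nu=0$, at every temperature. At $T=0$, with $y=\nu/2t$,

$$
\Phi_0=-\frac2\pi\Big(\arcsin y+y\sqrt{1-y^2}\Big),\qquad 
n_F=\frac{mt}{\pi^2}\Big[\sqrt{1-y^2}+y\arccos(-y)\Big] \tag{14}
$$

for $|y|\le1$. For $y>1$ the excess atoms have an open Fermi surface, and $\Phi_0=-1$.

### E. First interaction correction

At $T=0$ we write $b_j=e^{i\varphi_j}(\sqrt{n_0}+\beta_j)$, where $n_0=n_B(1-1/L)$ to this order [16]. We define $t_B$ through the energy $-2t_Bn_0\cos(\varphi_{j+1}-\varphi_j)$ per bond and unit area.

The term $g\sqrt{n_0}(\beta_j+\beta_j^\dagger)\psi_j^\dagger\psi_j$ creates a dimer and a particle–hole pair. First-order perturbation theory gives

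$$
\langle\beta_j\psi_j^\dagger\psi_{j+1}\rangle=\langle\beta^\dagger_{j+1}\psi_j^\dagger\psi_{j+1}\rangle=-g\sqrt{n_0}\,I,
$$

$$
I=\int\frac{d^2k\,d^2k'}{(2\pi)^4}\Big\langle\frac{f(\xi_{\mathbf k\theta})[1-f(\xi_{\mathbf k'\theta'})]\cos\theta'}{\xi_{\mathbf k'\theta'}-\xi_{\mathbf k\theta}+(\mathbf k-\mathbf k')^2/4m}\Big\rangle_\theta . \tag{15}
$$

The factor $\cos\theta'$ appears because the excited particle connects the two layers.

The remaining contributions are of higher order. The change of $G$ is $O(g^2)$, and so are correlations containing both $\beta_j$ and $\beta_{j+1}^\dagger$. Bogoliubov corrections for a dimer of momentum $q$ have relative size $\min(1,mg_Bn_0/q^2)$, and change $I$ by $O(1/L)$. Thus $t_B=t_0-J(G-2gI)+O(t_0/L^2)$.

To evaluate $I$, we set $x=k^2/2m$ and $x'=k'^2/2m$ and integrate over the angle between $\mathbf k$ and $\mathbf k'$. Then $I=(m/2\pi)^2\langle\cos\theta'\,K(\nu_\theta,\nu_{\theta'})\rangle_\theta$. Here $K(u,v)=0$ for $u\le0$, and otherwise

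$$
K(u,v)=\int_0^udx\int_{\max(v,0)}^{X}\frac{dx'}{\sqrt{A^2-xx'}},\qquad A=u-v+\frac{3x'-x}{2}. \tag{16}
$$

The inner integral has the primitive $\frac23\ln Y$, with $Y=3A-x+3\sqrt{A^2-xx'}$. At the upper limit $Y\simeq9X$ is independent of $v$, so the cutoff $X$ drops out of $I$.

Integrating by parts in $\theta'$ gives $I=2t(m/2\pi)^2\langle\sin^2\theta'\,\kappa\rangle_\theta$, where

$$
\kappa=\partial_vK=-\frac23\int_0^udx\,\partial_v\ln Y
$$

and $Y$ is taken at the lower limit. For $v<0$ we have $Y=6(u-v)-4x$, and the integral is elementary.

For $v>0$ we substitute $w=A+\sqrt{A^2-xv}$. Then

$$
Y=3w-x,\qquad x=\frac{w(2u+v-w)}{w+v},\qquad (\partial_vw)\,dx=-\frac{w-x}{w+v}\,dw,
$$

so that

$$
\kappa=-2\int_{\max(u,v)}^{2u+v}dw\,\Big[\frac1{w+v}-\frac1{2w+v-u}\Big].
$$

Altogether, $\kappa=0$ for $u\le0$, while for $u>0$

$$
\kappa(u,v)=\begin{cases}\ln\dfrac{3(u-v)}{u-3v}, & v<0,\\[2mm] -\ln\dfrac43, & 0<v\le u,\\[2mm] -\ln\dfrac{(u+v)(3v-u)}{3v^2}, & v>u.\end{cases} \tag{17}
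$$

The zero temperature result is

$$
t_B=\frac t2e^{-d/a}\Big[\Phi_0+\frac{\Phi_1}{L}+O(L^{-2})\Big],\qquad 
\Phi_1=12\big\langle\sin^2\theta'\,\kappa(y+\cos\theta,\,y+\cos\theta')\big\rangle_\theta . \tag{18}
$$

For $n_F\gg mt$ the bracket reduces to $-1-6\ln(4/3)/L$.

The opposite limit provides a check. For $n_F\to0$ we have $\kappa\simeq2u/3|v|$, and Eq. (18) gives $t_B=t_0-Jn_F(1-2/L)$. On the other hand, consider one atom at the band bottom scattering from one dimer. Its amplitude directly above the dimer, in the adjacent layer, is

$$
1-g\int\frac{d^2q}{(2\pi)^2}\Big\langle\frac{\cos\theta}{3q^2/4m+2t(1-\cos\theta)}\Big\rangle_\theta=1+\frac{\langle\cos\theta\ln(1-\cos\theta)\rangle_\theta}{L}=1-\frac1L .
$$

The exchange matrix element contains this amplitude once for the initial state and once for the final state. This reproduces the factor $1-2/L$.

### F. Transition temperature

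Without $H_\perp$, each layer conserves its dimers and has a BKT transition. A weakly repulsive 2D Bose gas of mass $M$ and coupling $g_B$ becomes superfluid at

$$
\frac{2\pi n_B}{MT}=\ln\frac{\zeta}{Mg_B},\qquad \zeta=380\pm3,
$$

with corrections of order $Mg_B$, up to logarithms [17,18]. Here $M=2m$, and $g_B$ is evaluated at collision energy $T$. The critical modes are classical and have $k^2\sim M^2g_BT\sim mT/L$.

Three further effects must be included. First, the excess atoms induce the interaction $-g^2\chi$. Higher induced vertices are $O(L^{-3})$. By Eq. (9), $\chi$ varies only on the scale $q_\parallel^2\gtrsim mT$, so the critical modes see a contact interaction. Its part within one layer is $-g^2m\gamma/2\pi$, where

$$
\gamma=\int_0^1d\lambda\,\big\langle f\big(-(1-\lambda)\nu_\theta-\lambda\nu_{\theta'}\big)\big\rangle_\theta\in[0,1].
$$

This multiplies $g_B$ by $1-9\gamma/4L$. The momentum and frequency dependence of the vertex matters only for the noncritical modes, where it is a regular $O(L^{-2})$ perturbation.

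Second, the same vertex couples the densities of different layers, with strength $O(1/L)$ relative to $g_B$. Independent layers have uncorrelated density fluctuations. At fixed density this coupling therefore first acts in second order, $O(L^{-2})$.

Third, $H_\perp$ is a relevant perturbation throughout the BKT phase, and converts its algebraic order into long range order. Because the BKT correlation length diverges exponentially, the transition moves only by an amount of order $1/\ln^2(E_0/|t_B|)\lesssim L^{-2}$ [19].

The transition is thus determined by

$$
\frac{\pi n_B}{mT_c}=\ln\Big[\frac{\zeta}{4\pi}\ln\frac{\epsilon_b}{T_c}\Big]+\frac{9\gamma}{4L}+\delta+O(L^{-2}). \tag{19}
$$

Here $\delta=O(1/L)$ collects the corrections for the pure Bose gas. It depends only on $Mg_B$, so its variation with $p$ is $O(L^{-2})$.

## III. RESULTS AND DISCUSSIONS

### A. Effect of population imbalance on $T_c$ and on the pair fraction

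Equation (19) gives

$$
\frac{T_c}{E_F}=\frac{(1-p)\,k_Fd}{3\pi\,[\Lambda+O(1/L)]},\qquad \Lambda=\ln\frac{\zeta d}{4\pi a}. \tag{20}
$$

For every fixed $t$, $d$ and $p<1$, the gas is superfluid deep in the BEC regime. There is no constant asymptote. Instead, $T_c$ tends to zero as $1/\ln(d/a)$, and its leading behavior does not depend on $t$.

Subtracting Eq. (19) at $p=0$ eliminates $\delta$, and yields

$$
\frac{T_c(p)}{T_c(0)}=(1-p)\Big[1-\frac{9\gamma/4-\ln(1-p)}{L\Lambda}+O(L^{-2})\Big]. \tag{21}
$$

Both the prefactor and the first correction lower $T_c$. Imbalance therefore does not enhance superfluidity in this limit.

The number of pairs can be measured by $-\partial F/\partial\epsilon_b$, where $F$ is the free energy. This is Tan's contact in units of that of a single dimer [20]. Apart from $-\epsilon_bN_\downarrow$, the free energy is $O(E_0)$ per particle and depends on $\epsilon_b$ only through $1/L$ and $E_0/\epsilon_b$. Hence

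$$
-\partial F/\partial\epsilon_b=N_\downarrow\,[1+O(E_0/\epsilon_b)],
$$

and all minority atoms are paired in the BEC limit.

### B. Influence of $t$ and $d$ on the phase diagram

The lattice parameters determine how the layers lock together. For $t_B>0$ the condensate has $q_z=0$. For $t_B<0$ it has $q_z=\pi/d$, so that $\Delta_j\propto(-1)^j$. Setting $\nu=0$ in Eq. (11) locates the boundary at leading order:

$$
p_\pi(T)=\frac{3\pi}{4k_Fd}\,\frac{T}{E_F}\Big\langle\ln\Big(2\cosh\frac{t\cos\theta}{T}\Big)\Big\rangle_\theta . \tag{22}
$$

The superfluid is uniform for $p<p_\pi(T)$ and staggered for $p>p_\pi(T)$. Since $p_\pi$ increases with $T$, a gas with $p_\pi(0)<p<p_\pi(T_c)$ has two transitions on cooling. It first becomes a uniform superfluid and then a staggered one. The uniform phase thus has a lower critical temperature, as in Ref. [3], but the state below it is still superfluid.

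At $T=0$ we can include Eq. (18). Near $y=0$, Eq. (14) gives $\Phi_0\simeq-4y/\pi$ and $n_F\simeq(mt/\pi^2)(1+\pi y/2)$. The zero of $t_B$ moves to $y=\pi\Phi_1(0)/4L$, so that

$$
p_\pi(0)=\frac{3t}{2E_Fk_Fd}\Big[1+C\,\frac ad+O(L^{-2})\Big],\qquad 
C=\frac32\int_0^{\pi/2}\!d\theta\int_0^{\pi/2}\!d\theta'\,\sin^2\theta'\,R\Big(\frac{\cos\theta}{\cos\theta'}\Big). \tag{23}
$$

Here

$$
R(z)=\kappa(z,1)+\kappa(z,-1)=\begin{cases}\ln\dfrac{9}{9-z^2}, & z\le1,\\[2mm] \ln\dfrac{9(1+z)}{4(3+z)}, & z\ge1.\end{cases}
$$

Since $0<R<\ln(9/4)$, we have $0<C<(3\pi^2/8)\ln(3/2)$. Atom–dimer repulsion enlarges the uniform phase.

As an example, for $t/E_F=0.1$ and $k_Fd=0.95$, Ref. [3] finds no BEC superfluid above $p\approx0.01$. Equations (20) and (23) give a superfluid for all $p<1$, with a ground state that becomes staggered above $p\approx0.16$. The staggered phase would appear as pair momentum peaks at $q_z=\pm\pi/d$.

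### C. Superfluid density

A momentum shift $\delta k_z$ of each atom twists the pair phase by $2d\,\delta k_z$ per layer. We expand the bond energy about its minimum and equate the energy per volume to $\frac12(n_s/m)_z\,\delta k_z^2$. At $T=0$ this gives

$$
\Big(\frac{n_s}{m}\Big)_z=8|t_B|n_0d=4td^2n_\downarrow e^{-d/a}\,\Big|\Phi_0+\frac{\Phi_1-\Phi_0}{L}+O(L^{-2})\Big| . \tag{24}
$$

The lattice component falls to zero at the 0–π boundary and recovers beyond it.

The leading term can be checked against the linear response formula, Eq. (8) of Ref. [3]. In the BEC limit we insert $\Delta_{\rm sc}^2=4\pi\epsilon_bn_B/m$ and $E_{\mathbf k}\simeq k_\parallel^2/2m+\epsilon_b/2$. Its two terms become $8t_0d^2n_\downarrow$ and $-32t_0d^2n_\downarrow\langle\sin^2\theta\,f(-\nu_\theta)\rangle_\theta$, whose sum is $8t_0d^2n_\downarrow\Phi_0$.

The function $\Phi_0$ is therefore implicit in that BCS-like formula, although it was not extracted there. It decays with the same exponential prefactor as our $t_B$, and its negative values signal that the uniform state is unstable. Our derivation shows that this term is asymptotically exact. The correction $\Phi_1$ lies beyond the BCS form.

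### D. Further discussions

An exact symmetry locates the origin of the constant asymptote. If $t_\downarrow=0$, Eq. (1) conserves the minority number in every layer. At $T>0$ the pair propagator is then diagonal in the layer index and cannot depend on $q_z$, for any $t_\uparrow$, $p$ and $U$.

In the $G_0G$ theory, the dressed minority propagator has a pole at $-E_{\mathbf k\uparrow}$ with weight $v_{\mathbf k}^2$. In the notation of Ref. [3], this pole contributes

$$
\frac12\sum_{\mathbf k}v_{\mathbf k}^2\,\frac{f(E_{\mathbf k\uparrow})-f(\xi_{\mathbf q-\mathbf k,\uparrow})}{\xi_{\mathbf q-\mathbf k,\uparrow}-E_{\mathbf k\uparrow}-i\Omega} \tag{25}
$$

to the pair susceptibility. In the BEC limit, $v^2_{\mathbf k}\simeq\Delta^2/\epsilon_b^2$ and $E_{\mathbf k\uparrow}\simeq\xi_{\mathbf k\uparrow}+4\pi n_B/m$.

The pair dispersion is obtained by multiplying Eq. (25) by $\Delta^2/n_p$. Since $\Delta^2v_{\mathbf k}^2$ tends to a constant, the resulting $t_B$ does too. The frequency derivative of the same term gives the pair deficit $\frac12\sum_{\mathbf k}[f(\xi_{\mathbf k\uparrow})-f(E_{\mathbf k\uparrow})]$ in Eq. (15) of Ref. [3].

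However, in this limit Eq. (25) contains only majority energies. Its $q_z$ dependence survives at $t_\downarrow=0$, where no pair can change layers. It therefore violates the conservation law and cannot represent pair tunneling.

Our results have three limitations besides the assumption on clusters stated in Sec. II. They require $\epsilon_b\gg E_0$, and do not test the predictions of Ref. [3] near unitarity or in the BCS regime. They apply to the single-band model, so an experiment needs $\epsilon_b$ below the band gap. Finally, within a window of relative width $O(E_0/\epsilon_b)$ around $t_B=0$, higher harmonics of the interlayer coupling decide the stacking. We have not determined the order of the transition inside this exponentially narrow window.

## IV. CONCLUSIONS

We have obtained the BEC limit of an imbalanced Fermi gas in a one-dimensional optical lattice from an expansion in $a/d$. Exchange with excess atoms contributes to pair hopping at the same order as virtual unbinding, with the opposite sign. At leading order it cancels the direct hopping when the excess atoms reach the band center, and is twice as large once their Fermi surface opens.

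At large $d$ or small $t$, imbalance therefore produces a staggered superfluid. The transition temperature is set by the BKT physics of a single layer. It is nonzero for every $p<1$, decreases with $p$, and vanishes logarithmically as $d/a\to\infty$.
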